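# Complete disorder-induced conversion of chaotic into regular motion in oscillating lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a disordered domain in an oscillating lattice transfers chaotic particles to regular orbits. We prove that this conversion becomes complete for long domains, provided that some barriers, however rare, are high compared with the energy scale of the drive. Of the particles that escape from a domain of half-length $D$, at most a fraction $Cu^2D^{-1/4}$ is slower than $u$. The weight of the chaotic sea and of every fixed regular island therefore vanishes, and the velocity autocorrelation tends to one. The particles accumulate on or between invariant spanning curves, at speeds that grow as $D^{1/8}$. The proof treats the exact dynamics in frozen disorder, including all recollisions, and assumes no ergodicity or mixing.

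***Introduction.*** — Periodically driven lattices are a standard setting for transport far from equilibrium. They rectify unbiased forces [1,2], and in the Hamiltonian case the current of the chaotic layer is fixed by the adjoining regular structures [3]. Wulf, Liebchen and Schmelcher [4] found numerically that a finite disordered domain moves chaotic particles into these structures. They explained the effect qualitatively and reported that it levels off for long domains. A later study [5] modelled it with conversion rates extracted from simulations. To our knowledge, neither the limiting efficiency nor the final destination of the particles has been derived from the dynamics.

A related subject is stochastic acceleration. Random walk models that neglect recollisions give power laws and Bessel limits [6,7], and a random walk in energy describes driven disordered gases [8]. Newtonian motion in a random force field has been controlled in high dimensions, where self-intersections are rare [9]. In our one-dimensional problem a slow particle turns around and meets the same barriers again, and little can be proved about its motion in the mixed phase space.

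In this work we avoid that obstacle by observing a particle only when it passes a barrier for the first time. This use of fresh sites is familiar from random walks in random environments [10]. We combine it with a Lyapunov function of Lamperti type [11,12], built so that its estimates hold whatever the particle does among the barriers it has already visited.

***The driven lattice Hamiltonian.*** — We use the model of Ref. [4] with unit mass,

$$H=\frac{p^2}{2}+\sum_{n\in\mathbb Z}V(n)\,\Theta\big(l/2-|x-nL-d(t)|\big).\tag{1}$$

Here $0<l<L$ and $d(t)=f(\omega t)$, where $f$ is smooth, nonconstant and $2\pi$-periodic. The period is $T=2\pi/\omega$. For $|n|>D$ the heights equal $V_0\ge0$. For $|n|\le D$ they are independent copies of a bounded variable $V\ge0$ with mean $\bar V$ and variance $\sigma^2>0$. We set $\kappa=\sigma^2l^2\langle\ddot d^{\,2}\rangle$, where the brackets denote the period average.

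Our hypothesis is that there are heights $V_a<V_b<V_c$, with $V_a$ and $V_b$ in the support of $V$, such that

$$p_c:=\mathbb P(V\ge V_c)>0,\qquad V_c\ge K\omega^2.\tag{2}$$

The constant $K$ is fixed in step 2 below. It depends only on $L$, $l$, $f$ and a common upper bound $\rho<1$ for $V_a/V_b$ and $V_b/V_c$. We call a barrier *tall* if $V\ge V_c$. Condition (2) covers two situations:

- Any law with at least three support points, if the driving is slow enough. This includes the law of Ref. [4], where $V=1$ with probability $0.9$ and is otherwise uniform on $[0.1,0.19]$.
- Any frequency and any nondegenerate law, once an arbitrarily small fraction of sufficiently high barriers is admixed.

The initial ensemble is independent of the heights and has a bounded density with compact support in $|x-d(0)|<L$. Probabilities refer to both the ensemble and the disorder. Singular trajectories have Liouville measure zero and are ignored. The positive constants $c,C$ may change from line to line and never depend on $D$.

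We call the ensemble *mobile* if, for $D=\infty$, a particle passes some tall barrier $n\ne0$ with positive probability. Otherwise every particle stays between the nearest tall barriers. For the law of Ref. [4] with $V_c=V_0=1$, every ensemble that spreads in the uniform lattice is mobile, because the three central barriers are unperturbed with positive probability.

***Dynamics in the unperturbed system.*** — In the coordinate $y=x-d(t)$ the potential $U(y)$ is static, and $E=\dot y^2/2+U(y)$ is continuous at collisions. As long as $\dot y>0$,

$$\frac{dt}{dy}=[2(E-U)]^{-1/2},\qquad \frac{dE}{dy}=-\ddot d(t).\tag{3}$$

We record the state $z=(t \bmod T,E)$ at the right edges of the barriers, where the laboratory velocity is $v=\dot d+\sqrt{2E}$. A *cell* consists of a gap and the next barrier. Its crossing is *direct* if $\dot y>0$ throughout. Direct crossings of a cell of height $V$ define a smooth injective map $F_V$. By Eq. (3) it preserves the area $dt\,dE=(v-\dot d)\,dt\,dv$. Leftward motion is treated by the reflection $d\to-d$.

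For large $v$ the image $(t',v')=F_V(t,v)$ solves

$$\begin{aligned}v(t_1-t)&=L-l+d(t_1)-d(t),& v_{\rm in}&=\dot d(t_1)+\sqrt{(v-\dot d(t_1))^2-2V},\\ v_{\rm in}(t'-t_1)&=l+d(t')-d(t_1),& v'&=\dot d(t')+\sqrt{(v_{\rm in}-\dot d(t'))^2+2V}.\end{aligned}\tag{4}$$

By the implicit function theorem, $t'-t$ and $v'/v$ are smooth in $(t,1/v,V)$ near $1/v=0$. They therefore have expansions in $1/v$ to all orders, which may be differentiated termwise.

The velocities $v$ and $v'$ are the values of $u+\sqrt{(v_{\rm in}-u)^2+2V}$ at $u=\dot d(t_1)$ and $u=\dot d(t')$. The $u$-derivative of this expression is $V/v^2+O(v^{-3})$. Hence

$$t'-t=\frac Lv+O(v^{-2}),\qquad v'-v=\frac{lV\ddot d(t)}{v^3}+O(v^{-4}).\tag{5}$$

The uniform lattice iterates $F_{V_0}$. We need only the following fact about it, proved in step 1.

**Lemma.** *In the uniform lattice, an orbit that starts with sufficiently large $v$ keeps the velocity $v+O(1/v)$ forever. For every $k$, the region $v\ge u$ is filled, up to an area $O(u^{-k})$, by invariant spanning curves carrying quasiperiodic motion.*

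In particular, the chaotic sea and its islands lie at bounded speeds.

***Dynamics in the disordered system.*** — A particle *escapes* if it reaches $|y|=DL+l/2$. Let $v_{\rm ex}$ be its outward velocity just after the first such event. As in Ref. [4], we measure regularity by the autocorrelation of the velocities $v_i$ after successive collisions,

$$A_j(k)=\frac1{k-j}\sum_{i=1}^{k-j}\frac{2v_iv_{i+j}}{v_i^2+v_{i+j}^2}.$$

**Theorem 1 (localized disorder).** *Assume (2), let the ensemble be mobile, and let $D$ be large.*

*(a) For all $u\ge1$,*

$$\mathbb P(v_{\rm ex}\le u\mid{\rm escape})\le Cu^2D^{-1/4}.\tag{6}$$

*Thus all but a fraction $O(D^{-1/4})$ of the escaping particles move ballistically forever after their first exit.*

*(b) For every $j$, $\ \liminf_{k\to\infty}\mathbb E[A_j(k)\mid{\rm escape}]\ge1-CD^{-1/4}$.*

*(c) Suppose that the law of $V$ dominates a positive multiple of the uniform law on an interval, as in Ref. [4]. Then all but a fraction $O(D^{-1/12})$ of the escaping particles land exactly on invariant spanning curves.*

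*(d) For every $t\ge1$, the conditional probability of escaping before time $t$ with $v_{\rm ex}>C[D\ln(Dt)]^{1/8}$ is at most $C/D$.*

We condition on escape because a particle that starts inside the domain may be trapped there. For a current arriving from outside there is no such exception.

Let $\mathcal C$ be an invariant set of the uniform lattice with bounded speeds, whose orbits run from $-\infty$ to $+\infty$. An example is a chaotic sea with positive ratchet current. A *beam* consists of particles arriving on orbits of $\mathcal C$, whose state $(t \bmod T,E)$ at first contact with barrier $-D$ has a fixed bounded density. It is mobile if it passes a tall barrier with positive probability.

**Theorem 2 (incident current).** *Assume (2). Almost every particle of a beam eventually leaves the domain for good, and the probability that it then moves in $\mathcal C$ is at most $CD^{-1/4}$. If the beam is mobile, the transmitted particles have speeds between $D^{1/8}/\ln D$ and $C(D\ln D)^{1/8}$ with conditional probability tending to one.*

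The exponent $1/8$ is therefore sharp for transmitted beams. The last theorem concerns the velocity spreading that Ref. [4] observed for $D=\infty$.

**Theorem 3 (global disorder).** *Let $D=\infty$. Almost surely $|\dot x(t)|\le C(t\ln t)^{1/7}$ for all large $t$, whether or not (2) holds. Under (2), almost every spatially unbounded trajectory accelerates without bound: for all large $k$, its first passage of barrier $\pm2^k$, if it occurs, has speed above $2^{k/8}/k$.*

***Particle accumulation on invariant curves.*** — Steps 1 to 3 construct the Lyapunov function, and step 4 gives the central estimate. Steps 5 to 7 deduce the theorems. We write $\Delta g=g\circ F_V-g$.

*1. Fast crossings.* By Eq. (5),

$$\Delta v^k=klV\ddot d\,v^{k-4}+O(v^{k-5}),\qquad \Delta[a(t)v^j]=L\dot a\,v^{j-1}+O(v^{j-2}).$$

For $k\in\{1,7,8\}$ and $N\ge7$ set $Z_k=v^k+\sum_{j=3}^Na_j(t)v^{k-j}$. Choose the periodic functions $a_j$ successively, so that $a_j$ cancels the oscillating part of $\mathbb E\Delta Z_k$ at order $v^{k-j-1}$. The first choice is $a_3=-kl\bar V\dot d/L$. This gives constants $c_j$ such that

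$$\begin{aligned}\Delta Z_k&=kl(V-\bar V)\ddot d\,v^{k-4}+O(v^{k-5}),\\ \mathbb E\Delta Z_k&=\sum_{j=5}^{N+1}c_jv^{k-j}+O(v^{k-N-2}).\end{aligned}\tag{7}$$

Area preservation determines the leading constants, as in Landau's relation between drift and diffusion [13]. Take a nonzero $\varphi\ge0$ in $C_c^\infty(0,\infty)$. For large $R$,

$$\int\mathbb E\,\Delta\big[\varphi(Z_k/R^k)\big]\,dt\,dE=0.$$

We expand the integrand in $\Delta Z_k$. Integration by parts gives, for $j>2$,

$$m_j:=\int\varphi'(s^k)s^{k+1-j}ds=\frac{j-2}{k}\int\varphi(s^k)s^{1-j}ds>0.$$

If $c_j$ is the first nonzero constant, the linear term is $Tc_jm_jR^{2-j}[1+o(1)]$. Up to $O(R^{-7})$, the quadratic term is

$$\tfrac12Tk^2\kappa R^{-6}\int\varphi''(s^k)s^{2k-7}ds=-\tfrac12Tk(k-6)\kappa\,m_8R^{-6}.$$

The remainder is $O(R^{-10})$. Thus $c_5=c_6=c_7=0$ and $c_8=k(k-6)\kappa/2$. With $Y=Z_7$, $Z=Z_8/(16\kappa)$ and $\chi=\ddot d^{\,2}/\langle\ddot d^{\,2}\rangle$, we obtain

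$$\mathbb E\Delta Y=\frac{7\kappa}{2v}+O(v^{-2}),\quad \mathbb E\Delta Z=\frac12+O(v^{-1}),\quad \mathbb E(\Delta Z)^2=4\chi Z+O(v^7).\tag{8}$$

To prove the Lemma, apply the same construction with $V\equiv V_0$ and $k=1$. Now $\Delta Z_1$ equals its mean, so the quadratic term is of smaller order than the linear one and every $c_j$ vanishes. Hence $I=Z_1=v+O(v^{-2})$ satisfies $\Delta I=O(v^{-N-1})$.

Introduce action-angle variables $(\theta,J)$ for the level curves of $I$, with $\theta=t+O(1/v)$ and $J=I^2/2+O(1)$. Then $J'=J+O(v^{-N})$. The unit Jacobian forces $\theta'=\theta+\alpha(J)+O(v^{-N})$, where $\alpha=L/I+O(I^{-2})$. These estimates also hold for derivatives. The map is exact, because the signed area between a level curve and its image is independent of the level and tends to zero.

On the strip $|I-u|\le2$, rescale the action by $1/u$. The iterate $F_{V_0}^{\lfloor u^2\rfloor}$ is then $O(u^{2-N})$-close, in any fixed $C^r$ norm, to an integrable map with twist $-L+O(1/u)$.

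We use the KAM theorem in the following form [14–16]. There are $r$ and $\beta>0$ with this property. Let an exact area-preserving map be $\epsilon$-close in $C^r$ to an integrable map whose twist is bounded away from zero and has bounded derivatives. Then all but an area $O(\epsilon^\beta)$ of an interior strip is filled by invariant graphs. They are $O(\epsilon^\beta)$-close to circles of constant action, and the motion on them is conjugate to irrational rotations.

The map $F_{V_0}$ preserves each of these graphs, because an invariant circle of a twist map is determined by its irrational rotation number. Since $N$ is arbitrary, summing over strips gives the area bound. Confinement between neighbouring graphs, together with $v_{\rm in}=v+O(1/v)$, gives the velocity bound. This proves the Lemma.

*2. Acceleration behind a tall barrier.* Every particle leaving a tall barrier lies in $G=\{E\ge V_c\}$, regardless of its history. We claim that, if $K$ is large, each $z\in G$ admits a sequence of heights from $\{V_a,V_b\}$ for which all crossings are direct and $E\to\infty$. In this step the constants depend only on $L,l,f,\rho$.

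Put $w=\sqrt{2E}$ and $\varepsilon=\omega/w$, and consider the region $E\ge(1+\rho)V_c/2$. There $\varepsilon\le K^{-1/2}$ and $V_b/E\le2\rho/(1+\rho)<1$. By Eq. (3), one cell changes $E$ by a factor $1+O(\varepsilon^2)$. The crossing is thus direct, and the phase $\omega t$ advances by an amount between $c\varepsilon$ and $C\varepsilon$.

Let $s_U=[2(E-U)]^{-1/2}$ and define

$$\bar s=\Big(1-\frac lL\Big)s_0+\frac l{2L}(s_{V_a}+s_{V_b}),\qquad S=\dot d(t)+\int^E\bar s\,dE.$$

Equation (3) gives exactly $dS/dy=\ddot d\,(s_U-\bar s)$. The factor $s_U-\bar s$ is $O(V_b/w^3)$, and its $E$-derivative is $O(V_b/w^5)$. Freezing $t$ and $E$ over one cell therefore yields

$$\Delta S=\pm\tfrac l2\,\ddot d\,(s_{V_b}-s_{V_a})+O(\varepsilon\omega^2V_b/w^3),$$

with the upper sign for $V_b$ and the lower sign for $V_a$. Moreover $s_{V_b}-s_{V_a}\ge(1-\rho)V_b/w^3$.

Always choose the height that makes the first term nonnegative. One driving period contains $O(1/\varepsilon)$ cells and changes $E$ by a factor $1+O(\varepsilon)$. The values $|f''(\omega t)|$ at these cells sum to at least $c/\varepsilon$. For large $K$, the gain of $S$ per period is therefore at least

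$$(\omega^2V_b/w^3)(c/\varepsilon-C)\ge c'\omega V_b/w^2>0.$$

Since $\bar s\ge dw/dE$, the inequality $S\ge S_{\rm initial}$ implies $w\ge w_{\rm initial}-2\max|\dot d|$. Thus $E\ge V_c[1-O(K^{-1/2})]$ throughout, and the orbit stays in the region considered. The gains force $S\to\infty$, which proves the claim.

*3. A Lyapunov function that tolerates recollisions.* Define

$$Qg(z)=\mathbb E\big[g(F_Vz);\ \text{the crossing is direct}\big].$$

Choose $v_*$ so large that all states with $v\ge v_*$ lie in $G$, cross directly, and satisfy $|\Delta v|\le1$, $Z>0$ and $\mathbb E\Delta Y\ge3\kappa/v$. Let $Y_*$ be the maximum of $Y$ on $v_*\le v\le v_*+1$. Set $h=\max(Y-Y_*,0)$ for $v\ge v_*$, and set $h=Z=0$ for $v<v_*$.

Then $Qh\ge h$ everywhere, and $Qh\ge h+3\kappa/v$ where $h>0$. In particular, $Q^mh$ increases with $m$.

By step 2, each point of $G$ reaches $h>1$ through finitely many direct crossings. This persists under small changes of the point and of the heights, so it happens with probability bounded below on a neighbourhood of the point. The set $G\cap\{h\le1\}$ is compact. Hence there are $m$ and $\delta>0$ with $Q^mh\ge\delta$ on $G$.

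For a large constant $\Lambda$ put

$$W=Z+\Lambda\sum_{i=0}^mQ^ih,\qquad M=\Lambda\delta.$$

Let $r(z)$ be the probability that the next barrier is tall and the crossing is not direct. We claim that

$$W\ge M\ \text{on }G,\qquad QW-W\ge\tfrac12\mathbf 1_G,\qquad QW-W+Mr\ge\tfrac12.\tag{9}$$

The first inequality is immediate. For the others, write $QW-W=(QZ-Z)+\Lambda(Q^{m+1}h-h)$ and distinguish three cases.

- Where $h>0$, this is at least $\frac12-C/v+3\kappa\Lambda/v$.
- On the rest of $G$, which is bounded, it is at least $M-C$.
- Outside $G$ we have $Z=h=0$. A direct crossing of a tall barrier ends in $G$, so $QW-W\ge M(p_c-r)\ge0$.

A large $\Lambda$ now gives Eq. (9).

At large $v$ we have $Q^ih=Y-Y_*+O(1/v)$ for $i\le m$. Equations (7) and (8) then give

$$W=\frac{v^8}{16\kappa}+O(v^7),\qquad|\Delta W|\le Cv^4,\qquad\mathbb E(\Delta W)^2=4\chi W+O(v^7).\tag{10}$$

*4. First passages.* Until it escapes, a trajectory coincides with that in the lattice with $D=\infty$, so we work in the latter. For $n\ge1$ let $z_n$ be the state at the first arrival at the right edge of barrier $n$. If there is no such arrival, put $z_n=\dagger$ and $W(\dagger)=\infty$.

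Let $\mathcal F_n$ be generated by the initial state and the heights $V(i)$ with $i\le n$. It determines $z_n$ and is independent of $V(n+1)$. The sequence $z_n$ need not be Markovian, and we use only two facts about it:

- If the next crossing is direct, then $z_{n+1}=F_{V(n+1)}z_n$.
- If the next barrier is tall, then $z_{n+1}\in G\cup\{\dagger\}$.

To remove the phase dependence in Eq. (10), let $\psi$ be a periodic solution of $L\dot\psi=1-\chi$. Set $B=\psi v^9/(16\kappa)$ for $v\ge v_*$ and $B=0$ otherwise. Then $|B|\le C(1+W)^{9/8}$, and $\Delta B=(1-\chi)W+O(v^7)$ at large $v$. For large $s$ define

$$g_s=s^{-1/4}e^{-\lambda W}(1+2\lambda^2B),\qquad\lambda=\frac1{2s},\qquad g_s(\dagger)=0.$$

We claim that

$$\mathbb E[g_s(z_{n+1})\mid\mathcal F_n]\le g_{s+1}(z_n)+Cs^{-11/8}e^{-W(z_n)/(4s)}.\tag{11}$$

Call a term negligible if it is $O(\lambda^{9/8}e^{-\lambda W/2})$. Expansion in $s$ gives, up to negligible terms,

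$$s^{1/4}g_{s+1}=e^{-\lambda W}\big(1+2\lambda^2B-\lambda/2+2\lambda^2W\big).\tag{12}$$

Suppose first that $v$ exceeds a large constant. The crossing is then direct and $|\Delta W|\le W/4$. With primes denoting values at $z_{n+1}$, Eqs. (9) and (10) and Taylor's formula give

$$\begin{aligned}\mathbb E\,e^{-\lambda W'}&\le e^{-\lambda W}\big(1-\lambda/2+2\lambda^2\chi W\big),\\ \mathbb E\,2\lambda^2B'e^{-\lambda W'}&=2\lambda^2e^{-\lambda W}\big[B+(1-\chi)W\big].\end{aligned}$$

The omitted errors are $O(\lambda^2v^7+\lambda^3v^{13})e^{-3\lambda W/4}$, which is negligible because $v^8\le CW$. The two right sides add up to Eq. (12).

Suppose next that $v$ is bounded by that constant. For small $\lambda$, the majorant $e^{-\lambda W}[1+C\lambda^2(1+W)^{9/8}]$ of $s^{1/4}g_s$ decreases in $W$. Therefore, up to $O(\lambda^2)$, the value $s^{1/4}g_s(z_{n+1})$ is at most

- $1-\lambda W'$ after a direct crossing,
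- $1-\lambda M$ if the crossing is not direct and the barrier is tall,
- $1$ in every other case.

By Eq. (9), its mean is at most $1-\lambda(W+\frac12)+O(\lambda^2)$. This again agrees with Eq. (12), and proves Eq. (11).

Now fix $n_0$ and any history with $z_{n_0}\ne\dagger$. Put

$$\phi_n(s)=\mathbb E\big[e^{-W(z_{n_0+n})/(2s)}\mid\mathcal F_{n_0}\big],\qquad \Phi=\sup_{n\le N,\ s\ge s_*}(1+n/s)^{1/4}\phi_n(s).$$

For finite $N$ the supremum is finite. Iterate Eq. (11) with parameters $s_j=s+n-j$. This gives

$$\mathbb E[g_s(z_{n_0+n})\mid\mathcal F_{n_0}]\le g_{s+n}(z_{n_0})+C\sum_{j=0}^{n-1}s_{j+1}^{-11/8}\phi_j(2s_{j+1}).$$

The left side is at least $s^{-1/4}[\phi_n(s)-Cs^{-7/8}\phi_n(2s)]$. The first term on the right is at most $(s+n)^{-1/4}(1+Cs^{-7/8})$. Since $\phi_j(2s_{j+1})\le\Phi\,[2s_{j+1}/(s+n)]^{1/4}$, the sum is at most $C\Phi s^{-1/8}(s+n)^{-1/4}$.

Together these bounds give $\Phi\le1+C(1+\Phi)s_*^{-1/8}$. For a large constant $s_*$ it follows that $\Phi\le2$, independently of $N$. We have proved, uniformly in the history,

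$$\phi_n(s)\le2(1+n/s)^{-1/4},\qquad s\ge s_*.\tag{13}$$

Up to the factor 2, the right side is the Laplace transform of a squared Bessel process of dimension $1/2$ started at zero. The corresponding velocity scale is $(32\kappa n)^{1/8}$.

Let $q_n=\mathbb P(z_n\ne\dagger)$. For $u\ge1$, the bound $v\le u$ implies $W\le Cu^8$. Taking $s=s_*u^8$ in Eq. (13) yields

$$\mathbb P\big(z_{n_0+n}\neq\dagger,\ v(z_{n_0+n})\le u\big)\le Cu^2n^{-1/4}q_{n_0}.\tag{14}$$

*5. Conditioning on escape.* We must compare $q_{\lfloor D/2\rfloor}$ with the escape probability. Take $\lambda=1/D$ and $\zeta=1-e^{-\lambda W}$, now with the convention $\zeta(\dagger)=0$.

For a lower bound on the mean of $\zeta(z_{n+1})$ we may replace $W'$ by zero whenever the crossing is not direct. This happens only from a bounded set of states. Hence Eq. (10) gives

$$(W'-W)^2e^{-\lambda\min(W,W')}\le C(1+W)e^{-\lambda W/2}.$$

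Taylor's formula, Eq. (9) and the inequality $xe^{-x/2}\le1-e^{-x}$ then give

$$Q\zeta\ge(1-C\lambda)\zeta+\tfrac\lambda2\mathbf 1_G-C\lambda^2.$$

Put $\gamma_n=\mathbb P(z_n\in G)$ and $\Gamma=\sum_{n<D}\gamma_n$. Iteration yields

$$q_D\ge\mathbb E\,\zeta(z_D)\ge\frac{c\,\Gamma}D-\frac C{D^2}\sum_{n<D}q_n.$$

A tall barrier leads to $G\cup\{\dagger\}$, so $q_{n+1}-\gamma_{n+1}\le(1-p_c)q_n$. Summation gives $p_c\sum_{n<D}q_n\le1+\Gamma$. Since $q_n$ decreases, we find for large $D$

$$q_D\ge\frac{c\,\Gamma}D-\frac C{D^2},\qquad q_{\lfloor D/2\rfloor}\le\frac{C(1+\Gamma)}D\le C\Big(q_D+\frac1D\Big).$$

The same holds on the left. Mobility gives $\Gamma\ge c$ on at least one side, and the escape probability $P_{\rm esc}$ is at least $q_D$ for either side. Therefore

$$P_{\rm esc}\ge c/D,\qquad q_{\lfloor D/2\rfloor}\le CP_{\rm esc}\quad\text{on both sides}.\tag{15}$$

Equation (14) with $n_0=\lfloor D/2\rfloor$, together with the Lemma, proves Theorem 1(a).

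For part (b), the Lemma shows that after a fast exit

$$1-\frac{2v_iv_{i+j}}{v_i^2+v_{i+j}^2}=\frac{(v_i-v_{i+j})^2}{v_i^2+v_{i+j}^2}\le Cv_{\rm ex}^{-4}.$$

In all cases the left side is at most 2. Summing Eq. (6) over dyadic ranges of $v_{\rm ex}$ bounds its conditional mean by $CD^{-1/4}\sum_{i\ge0}2^{-2i}$. Fatou's lemma gives (b).

*6. Landing on an invariant curve.* By Eq. (5), a fast crossing changes $v^4$ by at most a constant. A fast particle does not turn around, so $v\le CD^{1/4}$ before escape.

Let $n_1=\lfloor D^{1/3}\rfloor$ and let $C_1$ be a large constant. By Eqs. (14) and (15), the event $v(z_{D-n_1})<C_1D^{1/12}$ has probability at most $CD^{-1/12}P_{\rm esc}$. We may thus condition on a state $z_{D-n_1}$ with $C_1D^{1/12}\le v\le CD^{1/4}$. The remaining crossings are then direct and change $v$ by less than a factor 2. They last at least $cD^{1/12}$ periods.

Generate the heights so that each barrier is independently *marked* with a probability $p'>0$, and marked heights are uniform on an interval. Group the remaining barriers into consecutive pairs. Call a pair *suitable* if $|d'''(t)|\ge\frac12\max|d'''|$ on entry, which depends only on the past. Each period contains a suitable pair. The probability that no suitable pair has two marks is therefore at most $(1-p'^2)^{cD^{1/12}}$.

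In Eq. (4), terms nonlinear in $V$ first affect $(t',v')$ at order $v^{-5}$. In the coordinates $(t,v)$ we thus have

$$\partial_VF_V=lv^{-3}[1+O(1/v)]\,\big(1,\ \ddot d+b(t)/v+O(v^{-2})\big),$$

with $b$ independent of $V$. By Eq. (5), the derivative of $F_V$ with respect to $(t,v)$ is the identity up to $O(v^{-2})$. The map $(V,V')\mapsto F_{V'}F_Vz$ consequently has Jacobian

$$l^2L\,d'''(t)\,v^{-7}+O(v^{-8}).$$

Its first and second derivatives are bounded. For a suitable pair it is therefore injective on squares of side $cv^{-7}$, and has multiplicity $O(v^{14})$. A suitable pair with two marks thus produces a state with density $O(v^{21})=O(D^6)$.

The later crossings preserve area and involve independent heights, so they preserve this bound. Summing over pairs, the exit state has density $O(D^7)$ outside an event of superpolynomially small probability. By the Lemma, the states with $v\ge cD^{1/12}$ that lie on no invariant curve have area $O(D^{-k})$ for every $k$. Together with Eq. (15), this proves Theorem 1(c).

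*7. Upper bounds, global disorder and beams.* Let $u$ be large. A particle that attains speed $3u$ has first crossed a barrier edge with speed in $[u,u+1]$, and has then risen to $2u$ by direct crossings without falling below $u$.

During this rise $Z$ increases by at least $cu^8$. Its increments are $O(u^4)$ and have bounded conditional means. For a fixed starting state, Azuma's inequality [17] bounds the probability of such a rise within $N$ cells by $Ce^{-cu^8/N}$. At a given edge, the set of starting states that rise therefore has mean area at most $Cue^{-cu^8/N}$.

For fixed heights, Liouville's theorem bounds the phase space density at all times. The expected number of crossings of any set of edge states up to time $t\ge1$ is then at most $Ct$ times its area. If $N$ cells are accessible, averaging over the heights gives

$$\mathbb P(\text{speed }3u\text{ is attained by time }t)\le C\,t\,N\,u\,e^{-cu^8/N}.\tag{16}$$

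This bound does not use condition (2).

Before escape $N=O(D)$. Choosing $u^8=CD\ln(Dt)$ makes the right side at most $D^{-2}$, and Eq. (15) gives Theorem 1(d).

For $D=\infty$ take $N=Cut$ and $u^7=C't\ln t$ with large $C'$. The bound is summable over integer $t$. Likewise, Eq. (14) at barrier $2^k$ with $u=2^{k/8}/k$ gives the summable bound $Ck^{-2}$. The Borel–Cantelli lemma proves Theorem 3.

For a beam, distinct entrance states have disjoint orbits in the extended phase space with $t$ taken modulo $T$. No orbit repeats a state, since it comes from $-\infty$. By Liouville's theorem, the expected total time spent in any set is at most a constant times its volume. Similarly, the expected total number of crossings of a set of edge states is at most a constant times its area.

For fixed $D$ all speeds are bounded, by the Lemma and the first paragraph of step 6. The expected time spent within distance $L$ of the domain is thus finite, and almost every particle leaves for good.

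To end in $\mathcal C$, a particle must pass barrier $D$. By the Lemma, its first passage must occur at bounded speed. Steps 4 and 5 apply unchanged when started at barrier $-D$. Equation (14) therefore bounds the probability of ending in $\mathcal C$ by $CD^{-1/4}$. For a mobile beam, Eqs. (14) and (15) give the lower bound on the transmitted speeds. Equation (16) now holds without the factor $t$ and gives the upper bound. This proves Theorem 2.

***Conclusions.*** — Under condition (2), a long disordered domain converts all but a vanishing fraction of the escaping particles to regular motion. A single exit suffices, so repeated returns to the domain are not needed. The velocity distribution does not settle into fixed peaks as $D$ grows. Its weight leaves every bounded interval, and the relevant scale is $(32\kappa D)^{1/8}$. This shift is the signature to look for in momentum distributions of shaken cold atoms.

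We have not evaluated $K$. In particular, we do not claim that (2) holds at the point $V_0=\omega=1$ simulated in Ref. [4], where only the Lemma and the speed bound (16) are established. At that point the scale above is about $3.9\,l^{1/4}$ for $D=10^4$, comparable to the edge $|v|\approx5$ of the chaotic sea. This suggests, but does not prove, that those simulations precede the asymptotic regime. The optimal convergence rates, and the fraction of particles trapped after starting inside the domain, are not determined here.

**References**

[1] S. Flach, O. Yevtushenko and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[2] P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[3] H. Schanz, M.-F. Otto, R. Ketzmerick and T. Dittrich, Phys. Rev. Lett. **87**, 070601 (2001).

[4] T. Wulf, B. Liebchen and P. Schmelcher, *Disorder-induced regular dynamics in oscillating lattices*, arXiv:1308.6093.

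[5] T. Wulf, A. Okupnik and P. Schmelcher, *Diffusion and transport in locally disordered driven lattices*, arXiv:1604.02991.

[6] B. Aguer, S. De Bièvre, P. Lafitte and P. E. Parris, *Classical motion in force fields with short range correlations*, arXiv:0906.4676.

[7] E. Soret and S. De Bièvre, *Stochastic acceleration in a random time-dependent potential*, arXiv:1409.2098.

[8] Y. Zhang et al., *Energy-space random walk in a driven disordered Bose gas*, arXiv:2309.12308.

[9] D. Dolgopyat and L. Koralov, Nonlinearity **22**, 187 (2009).

[10] O. Zeitouni, *Random walks in random environment*, in Lecture Notes in Mathematics **1837** (Springer, 2004).

[11] J. Lamperti, J. Math. Anal. Appl. **1**, 314 (1960).

[12] M. Menshikov, S. Popov and A. Wade, *Non-homogeneous Random Walks* (Cambridge University Press, 2017).

[13] A. J. Lichtenberg and M. A. Lieberman, *Regular and Chaotic Dynamics* (Springer, 1992).

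[14] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[15] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[16] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[17] K. Azuma, Tôhoku Math. J. **19**, 357 (1967).
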